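\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}

\begin{document}
\title{Weighted feedback vertex sets and fractional colorings of planar digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare feedback vertex sets of planar digraphs with their fractional relaxations. Suppose that a nonnegative vector $\bz$ on the vertices of a planar digraph sums to at least $1$ on every directed cycle, even after the two largest entries on that cycle are discarded. We prove that, for every weight vector $\bw\geq0$, some feedback vertex set has weight at most $\bw\cdot\bz$. Hence a fractional feedback vertex set with entries at most $\theta<\frac12$ can be rounded at a loss of a factor $\frac1{1-2\theta}$. It also follows that planar digraphs of digirth at least $g\geq4$ have fractional dichromatic number at most $\frac{g-2}{g-3}$, and we show that the inequality is strict.

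Goemans and Williamson conjectured that the feedback vertex number of a planar digraph is at most $\frac32$ times its fractional value. Our bound proves this when some optimal fractional solution has no entry strictly between $\frac16$ and $\frac23$. In general we show that the conjecture is false: the ratio can be arbitrarily close to $2$, for every digirth $g\geq4$. For maximum degree at most five, $2$ is the exact constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Digraphs are finite and, unless stated otherwise, have no loops or parallel arcs. A \emph{cycle} is always a directed cycle, the \emph{digirth} is the minimum length of a cycle, and the \emph{degree} of a vertex is the sum of its in-degree and out-degree. For $\bw\in\R_{\geq0}^{V(D)}$ and $S\subseteq V(D)$, write $w(S)=\sum_{v\in S}w_v$. A \emph{feedback vertex set} of $D$ is a set of vertices meeting every cycle. A \emph{fractional feedback vertex set} is a vector $\bx\in\R_{\geq0}^{V(D)}$ with $x(V(C))\geq1$ for every cycle $C$. We put
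$$
\tau_w(D):=\min_Z w(Z)\qquad\text{and}\qquad \tau^*_w(D):=\min_{\bx}\bw\cdot\bx,
$$
where $Z$ and $\bx$ range over the feedback vertex sets and the fractional feedback vertex sets, respectively. The subscript is omitted for unit weights.

In their work on feedback problems in planar graphs, Goemans and Williamson~\cite{GW} made the following conjecture; see also~\cite{CEM,ELM}.

\begin{conjecture}{\em\cite{GW}}\label{conj:GW}
Every planar digraph $D$ satisfies $\tau(D)\leq\frac32\tau^*(D)$.
\end{conjecture}

The complete digraph on four vertices has $\tau=3$ and $\tau^*=2$, so the constant cannot be lowered. Goemans and Williamson proved $\tau_w\leq3\tau_w^*$ for planar digraphs and claimed the factor $\frac94$ for a refined algorithm. Berman and Yaroslavtsev~\cite{BY} corrected the latter to $\frac{18}7$ and obtained $\frac{12}5$, which is the best upper bound known. We know of no earlier statement of a lower bound above $\frac32$. The analogue of Conjecture~\ref{conj:GW} for undirected graphs would imply the Albertson--Berman conjecture, which was recently disproved~\cite{Jung,Makarov}.

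A second line of research bounds $\tau(D)$ for an $n$-vertex planar digraph of digirth $g$. For $g\geq6$, Golowich and Rolnick~\cite{GR} proved $\tau(D)\leq\frac{3n}g$, and Esperet, Lemoine, and Maffray~\cite{ELM} proved $\tau(D)\leq\frac{2n-6}g$. Knauer, Valicov, and Wenger~\cite{KVW} constructed examples with $\tau(D)=\frac{n-1}{g-1}$. Dreyer, Pinlou, and Valicov~\cite{DPV} reached the upper bound $\frac{n-2}{g-2}$ and gave, for large $g$, examples in which $\tau(D)/n$ approaches $\frac{g+2}{g^2}$. With weights, the question becomes that of the \emph{fractional dichromatic number} $\vec\chi_f(D)$. This is the least total mass that can be placed on the acyclic vertex sets of $D$ so that every vertex is covered by mass at least $1$. Hochst\"attler and Steiner~\cite{HS} proved $\vec\chi_f(D)\leq\frac g{g-5}$ for $g\geq6$, and a theorem of Li and Mohar~\cite{LM} gives $\vec\chi_f(D)\leq2$ for $g\geq4$.

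In this paper we settle Conjecture~\ref{conj:GW} in the negative, prove it for a range of fractional solutions, and improve both bounds on $\vec\chi_f$. The upper bounds adapt an idea of Hu, Li, and Wang~\cite{HLW} from the study of odd-cycle transversals. They charge each edge $uv$ the cost $\min\{w_u,w_v\}$ and solve the resulting edge problem by an integrality theorem. They then bound the total charge by applying a density estimate to every level set of the weights.

Their charge is the weight of an edge with its heavier end discarded. We charge cycles instead of edges, and we discard two vertices. For $\bz\in\R_{\geq0}^{V(D)}$ and a cycle $C$, the \emph{trimmed weight} $\widetilde z(C)$ is $z(V(C))$ minus the two largest entries of $\bz$ on $C$. An integral bound of Lucchesi--Younger type~\cite{LY} replaces their integrality theorem, and Euler's formula bounds the total charge on each level set. This gives rounding with no loss.

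\begin{proposition}\label{prop:round}
Let $D$ be a planar digraph and let $\bz\in\R_{\geq0}^{V(D)}$ satisfy $\widetilde z(C)\geq1$ for every cycle $C$. Then $\tau_w(D)\leq\bw\cdot\bz$ for every $\bw\in\R_{\geq0}^{V(D)}$.
\end{proposition}

Scaling a fractional feedback vertex set gives the next statement.

\begin{theorem}\label{thm:theta}
Let $0\leq\theta<\frac12$, and let $\bx$ be a fractional feedback vertex set of a planar digraph $D$ each of whose entries is at most $\theta$ or at least $1-2\theta$. Then, for every $\bw\in\R_{\geq0}^{V(D)}$,
$$\tau_w(D)\leq\frac{\bw\cdot\bx}{1-2\theta}.$$
\end{theorem}

With $\bx\equiv\frac1g$, the examples of~\cite{DPV} show that the coefficient $2$ of $\theta$ in this bound cannot be decreased. For constant vectors the proof gives slightly more.

\begin{theorem}\label{thm:dichromatic}
Let $g\geq4$ and $n\geq2$. Every $n$-vertex planar digraph $D$ of digirth at least $g$ satisfies
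$$\vec\chi_f(D)\leq\frac{(g-2)n}{(g-3)n+2}<\frac{g-2}{g-3}.$$
\end{theorem}

The first inequality is an equality for the cycle of length $g$. The examples of~\cite{KVW} show that no bound independent of $n$ is smaller than $\frac{g-1}{g-2}$.

By Theorem~\ref{thm:theta}, a counterexample to Conjecture~\ref{conj:GW} needs fractional entries larger than $\frac16$. Entries equal to $\frac12$ turn out to suffice.

\begin{theorem}\label{thm:gap}
The following statements hold.
\begin{enumerate}[label=(\arabic*)]
\item For all integers $g\geq4$ and $m\geq2$, there is a planar digraph $D$ of digirth $g$ and maximum degree at most four with $\tau(D)=m-1$ and $\tau^*(D)\leq\frac m2$.
\item Every planar digraph $D$ of maximum degree at most five satisfies $\tau_w(D)\leq2\tau_w^*(D)$ for every $\bw\in\R_{\geq0}^{V(D)}$.
\end{enumerate}
In particular, Conjecture~\ref{conj:GW} is false, and the supremum of $\tau/\tau^*$ over planar digraphs of maximum degree at most five equals $2$.
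\end{theorem}

For $g=4$ and $m=5$, the counterexample has $13$ vertices. The construction is elementary and does not depend on Proposition~\ref{prop:round}. Its two opposite paths are modeled on Kelly's planar posets of large dimension~\cite{Kelly}, and arcs that bypass the common vertex of two cycles also occur in the examples of~\cite{DPV}. Part~(2) can alternatively be deduced from the Lucchesi--Younger theorem by splitting vertices; see~\cite{LSX} for a recent algorithmic use of such a reduction.

\medskip
We record two further consequences. The first shows where the conjectured constant, and the corrected one, are valid without a degree condition. The second is a local form of the digirth bound.

\begin{corollary}\label{cor:ranges}
Let $D$ be a planar digraph, let $\bw\in\R_{\geq0}^{V(D)}$, and let $\bx$ attain $\tau_w^*(D)$.
\begin{enumerate}[label=(\arabic*)]
\item If no entry of $\bx$ lies in the open interval $(\frac16,\frac23)$, then $\tau_w(D)\leq\frac32\tau_w^*(D)$.
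\item If no entry of $\bx$ lies in the open interval $(\frac14,\frac12)$, then $\tau_w(D)\leq2\tau_w^*(D)$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:local}
Let $D$ be a planar digraph of digirth at least three, and let $g_v$ be the minimum length of a cycle through $v$, with $g_v=\infty$ if there is none. Then $\tau_w(D)\leq\sum_{v\in V(D)}\frac{w_v}{g_v-2}$ for every $\bw\in\R_{\geq0}^{V(D)}$.
\end{corollary}

Section~\ref{sec:levels} develops the integral bound and the density estimate, and derives Proposition~\ref{prop:round} from them. Section~\ref{sec:proofs} proves the theorems and corollaries. Section~\ref{sec:conclusion} describes what remains open.

\section{Level decompositions and feedback vertex sets}\label{sec:levels}

Fix a drawing of $D$ on the oriented sphere. Let $l(a)$ and $r(a)$ be the faces to the left and to the right of an arc $a$. A \emph{family} is a finite multiset of cycles. Each cycle divides the faces into a left side and a right side. For a family $\C$ and a face $f$, let $h_\C(f)$ be the number of members of $\C$ having $f$ on their left side. Then
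\begin{equation}\label{eq:difference}
h_\C(l(a))-h_\C(r(a))=\text{the number of members of $\C$ containing }a.
\end{equation}
Any two faces are joined by a sequence of faces in which consecutive ones share an arc. So these numbers determine $h_\C$ up to an additive constant.

For a vertex $v$, let $\osc_v(\C)$ be the maximum minus the minimum of $h_\C$ over the faces incident with $v$. This quantity is subadditive under unions of families, and it depends only on how often each arc is used. For a single cycle $C$, it is $1$ if $v\in V(C)$ and $0$ otherwise.

Two subsets $X,Y$ of a set $F$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$, and $F\setminus(X\cup Y)$ are all nonempty. We use the tree representation of Edmonds and Giles; see also Theorem~13.21 of~\cite{Schrijver}.

\begin{proposition}{\em\cite{EG}}\label{prop:tree}
Let $\mathcal X$ be a finite multiset of subsets of $F$, no two of which cross. There are a directed tree $T$ with one arc $e_X$ for each member $X$ of $\mathcal X$, and a map $\varphi:F\to V(T)$, such that $f\in X$ if and only if $\varphi(f)$ lies in the component of $T-e_X$ containing the head of $e_X$.
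\end{proposition}

The first lemma arranges a family into levels.

\begin{lemma}\label{lem:levels}
For every family $\C$ there is a family $\C'$ with $|\C'|\geq|\C|$ that uses each arc as often as $\C$ does, and that has a partition into levels $\C_1,\C_2,\ldots$ with the following properties, where $h=h_{\C'}$.
\begin{enumerate}[label=(\roman*)]
\item The cycles of $\C_j$ are arc-disjoint, and their arcs are exactly the arcs $a$ with $h(r(a))<j\leq h(l(a))$.
\item If two cycles of $\C_j$ share a vertex, their arcs do not interleave in the cyclic order around it.
\item For $\mathcal N\subseteq\C_j$, the arcs of $\mathcal N$ cannot be partitioned into more than $|\mathcal N|$ cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the families using each arc as often as $\C$, choose $\C'$ of maximum size. Subject to this, maximize $\sum|X|^2$, where $X$ runs over the left sides of its members. The first choice gives~(iii).

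Call a nonempty proper set $X$ of faces \emph{closed} if $r(a)\in X$ implies $l(a)\in X$. Let $\partial X$ be the set of arcs with $l(a)\in X$ and $r(a)\notin X$. For closed $X$, the set $\partial X$ is nonempty, and its arcs alternately enter and leave each vertex. Hence it can be partitioned into cycles. The left side of a cycle is closed.

Suppose that the left sides $X$ and $Y$ of two members cross. Then $X\cap Y$ and $X\cup Y$ are closed. Their indicator functions have the same sum as those of $X$ and $Y$, so $\partial(X\cap Y)$ and $\partial(X\cup Y)$ together use each arc as often as $\partial X$ and $\partial Y$ do. By the maximality of $|\C'|$, each of the two new boundaries is a single cycle, with left side $X\cap Y$ or $X\cup Y$, respectively. Exchanging the two old cycles for these increases $\sum|X|^2$, a contradiction. So no two left sides cross. This gives~(ii), because interleaving at a vertex would produce a face in each of the four sets in the definition of crossing.

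Apply Proposition~\ref{prop:tree} to the left sides. For a node $t$, let $\pi(t)$ be the number of arcs of $T$ having $t$ on the side of their head. Then $\pi(\varphi(f))=h(f)$, and $\pi$ increases by one along each arc of $T$. Put a cycle in $\C_j$ if $\pi$ equals $j$ at the head of its tree arc. For an arc $a$ of $D$, the path in $T$ from $\varphi(r(a))$ to $\varphi(l(a))$ consists of the tree arcs of the cycles containing $a$, and it traverses all of them forwards. The levels of these cycles are therefore $h(r(a))+1,\ldots,h(l(a))$, each occurring once. This is~(i).
\end{proof}

We call such a partition a \emph{level decomposition}, and write $W_j$ for the set of vertices on the cycles of $\C_j$. Consider the faces around a vertex $v$ in cyclic order. By~(i), the arcs of $\C_j$ at $v$ are the places where $h$ passes between values below $j$ and values at least $j$. Thus these arcs alternately enter and leave $v$, and
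\begin{equation}\label{eq:interval}
\{j:v\in W_j\}\text{ is a set of $\osc_v(\C')$ consecutive integers.}
\end{equation}

The next lemma supplies the integrality. For unit weights it is essentially the theorem of Dreyer, Pinlou, and Valicov~\cite{DPV} on packings of cycles. The argument follows Lov\'asz's proof~\cite{Lovasz} of the Lucchesi--Younger theorem.

\begin{lemma}\label{lem:integral}
For every nonnegative integer vector $\bw$, there is a level decomposition such that $\sum_j|\C_j|\geq\tau_w(D)$ and each vertex $v$ lies in at most $w_v$ of the sets $W_j$.
\end{lemma}

\begin{proof}
Call a family \emph{$\bw$-admissible} if $\osc_v\leq w_v$ for every vertex $v$, and let $N(\bw)$ be the largest size of such a family. It is finite by~\eqref{eq:difference}. By Lemma~\ref{lem:levels} and~\eqref{eq:interval}, it suffices to prove $\tau_w(D)\leq N(\bw)$. We use induction on $w(V(D))$.

If every cycle contains a vertex of weight zero, then $\tau_w(D)=0$. Otherwise, let $C$ be a cycle whose $t$ vertices all have positive weight. For $v\in V(C)$, obtain $\bw^v$ from $\bw$ by lowering $w_v$ by one. We claim that $N(\bw^v)\leq N(\bw)-1$ for some $v\in V(C)$.

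Suppose not. For each $v\in V(C)$, take a $\bw^v$-admissible family of size $N(\bw)$. Let $\C$ be the union of these $t$ families with one more copy of $C$. Then $|\C|=tN(\bw)+1$, and subadditivity gives $\osc_u(\C)\leq tw_u$ for every vertex $u$. Apply Lemma~\ref{lem:levels}, and divide the resulting family into $t$ parts according to the residue of the level modulo $t$. By~\eqref{eq:interval}, a vertex $u$ lies in $W_j$ for at most $w_u$ indices $j$ in each residue class. Also $\osc_u(\C_j)$ is $1$ if $u\in W_j$ and $0$ otherwise, since by~(i) and~\eqref{eq:difference} the function $h_{\C_j}$ differs by a constant from the indicator of $\{f:h(f)\geq j\}$. By subadditivity, all $t$ parts are $\bw$-admissible. One of them has more than $N(\bw)$ members, a contradiction.

For a vertex $v$ as in the claim, induction gives
$$\tau_w(D)\leq\tau_{w^v}(D)+1\leq N(\bw^v)+1\leq N(\bw).\qedhere$$
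\end{proof}

We now prove the density estimate. As in~\cite{HLW}, it has to hold for every vertex set, because it will be applied to all level sets of $\bz$. Write $s^+=\max\{s,0\}$.

\begin{lemma}\label{lem:density}
For every level $\C_j$ of a level decomposition and every $U\subseteq V(D)$,
$$\sum_{C\in\C_j}\bigl(|V(C)\cap U|-2\bigr)^+\leq\bigl(|W_j\cap U|-2\bigr)^+.$$
\end{lemma}

\begin{proof}
We may assume that some cycle of $\C_j$ has at least three vertices in $U$. Take the union of the cycles of $\C_j$ that meet $U$. At each vertex outside $U$, pull these cycles apart, which keeps the drawing planar by~(ii), and suppress the resulting vertices of degree two. We obtain a plane digraph $K$ with vertex set $W_j\cap U$, in which loops and parallel arcs may occur. Each retained cycle $C$ becomes a cycle $\overline C$ of length $|V(C)\cap U|$, and these cycles partition $E(K)$. The arcs of $K$ alternately enter and leave each vertex.

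Consider the blocks of the underlying graph of $K$, regarding each loop as a block. Every $\overline C$ lies in one block. Let $B$ be a block that is not a loop, and let $n_B$ be the number of cycles $\overline C$ in it. Since $K$ has no bridge, every face of $B$ is bounded by a cycle of the underlying graph.

We claim that these boundaries are directed. Let $v\in V(B)$. A cycle $\overline C$ through $v$ that is not in $B$ meets $B$ only in $v$, so it is drawn in a single face of $B$. That face has only one corner at $v$, and both arc ends of $\overline C$ at $v$ lie in this corner. Hence any two consecutive arcs of $B$ at $v$ are separated by an even number of arc ends of $K$. One of the two therefore enters $v$ and the other leaves it, which proves the claim.

The boundaries of the faces of $B$ that lie to the left of their boundary partition $E(B)$. So do the boundaries of the remaining faces. In $D$, each of these two partitions gives a partition of the arcs of $n_B$ members of $\C_j$ into closed directed trails, and each trail can be partitioned into cycles. By~(iii), each of the two classes has at most $n_B$ faces. Euler's formula now gives
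$$|E(B)|-|V(B)|+1\leq2n_B-1.$$

For a loop, $|E(B)|-|V(B)|+1=1$. The sum of these quantities over all blocks is $|E(K)|-|V(K)|+c$, where $c\geq1$ is the number of components of $K$. At least one block is not a loop, so
$$|E(K)|-|V(K)|+1\leq\sum_{C\in\C_j}\min\{2,|V(C)\cap U|\}-1.$$
Substituting $|E(K)|=\sum_{C\in\C_j}|V(C)\cap U|$ and $|V(K)|=|W_j\cap U|$ completes the proof.
\end{proof}

Since $D$ has finitely many feedback vertex sets, $\tau_w(D)$ is continuous and positively homogeneous in $\bw$. An upper bound on $\tau_w(D)$ that is linear in $\bw$ therefore needs to be proved only for integer vectors. We use this below without further comment.

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Let $\bw$ be integral, and take the level decomposition of Lemma~\ref{lem:integral}. For $s\geq0$, put $U_s=\{v\in V(D):z_v>s\}$. After the two largest entries on a cycle $C$ are discarded, exactly $(|V(C)\cap U_s|-2)^+$ of the remaining entries exceed $s$. Hence
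$$\widetilde z(C)=\int_0^\infty\bigl(|V(C)\cap U_s|-2\bigr)^+\,ds.$$
By the hypothesis and Lemma~\ref{lem:density}, every level satisfies
$$|\C_j|\leq\sum_{C\in\C_j}\widetilde z(C)\leq\int_0^\infty|W_j\cap U_s|\,ds=z(W_j).$$
Summing over $j$ gives $\tau_w(D)\leq\sum_jz(W_j)\leq\sum_{v}w_vz_v$.
\end{proof}

\section{Integrality gaps and fractional dichromatic numbers of planar digraphs}\label{sec:proofs}

\subsection{Small fractional solutions and large digirth}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Let $\bz=\bx/(1-2\theta)$ and $S=\{v:z_v\geq1\}$. Every entry of $\bx$ outside $S$ is at most $\theta$, so every cycle $C$ of $D-S$ satisfies
$$\widetilde z(C)\geq\frac{x(V(C))-2\theta}{1-2\theta}\geq1.$$
By Proposition~\ref{prop:round}, $D-S$ has a feedback vertex set $Z$ with $w(Z)\leq\sum_{v\notin S}w_vz_v$. Since $w(S)\leq\sum_{v\in S}w_vz_v$, the feedback vertex set $S\cup Z$ of $D$ has weight at most $\bw\cdot\bz$.
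\end{proof}

Corollary~\ref{cor:ranges} consists of the cases $\theta=\frac16$ and $\theta=\frac14$.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Put $z_v=1/(g_v-2)$. On a cycle $C$ of length $\ell$, every entry of $\bz$ is at least $1/(\ell-2)$. Thus $\widetilde z(C)\geq1$, and Proposition~\ref{prop:round} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichromatic}]
Let $\bw$ be integral, and take the level decomposition of Lemma~\ref{lem:integral}. Lemma~\ref{lem:density} with $U=V(D)$, together with $|W_j|\leq n$, gives
$$(g-2)|\C_j|\leq\bigl(|W_j|-2\bigr)^+\leq\frac{n-2}n|W_j|.$$
Since $\sum_j|W_j|\leq w(V(D))$, we obtain
$$\tau_w(D)\leq\frac{n-2}{(g-2)n}\,w(V(D)),$$
and this extends to all real $\bw\geq0$. Taking complements, for every $\bw$ there is an acyclic set $A$ with
$$w(A)\geq\frac{(g-3)n+2}{(g-2)n}\,w(V(D)).$$
By linear programming duality, $\vec\chi_f(D)$ is the maximum of $w(V(D))$ over the vectors $\bw\geq0$ that give every acyclic set weight at most $1$. The theorem follows.
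\end{proof}

\subsection{The conjecture of Goemans and Williamson}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(1) Take vertices $v_1,\ldots,v_m$, which we call \emph{hubs}. For $1\leq i<m$, take a vertex $s_i$ and a directed path $P_i$ on $g-3$ vertices, with first vertex $p_i$ and last vertex $q_i$. These two vertices coincide when $g=4$. Add the arcs
$$v_i\to p_i,\qquad q_i\to v_{i+1},\qquad v_{i+1}\to s_i,\qquad s_i\to v_i\qquad(1\leq i<m),$$
which make a chain of cycles of length $g$. Finally, add the arcs
$$q_i\to p_{i+1},\qquad s_{i+1}\to s_i\qquad(1\leq i<m-1).$$
Call the resulting digraph $D$.

The paths $P_1,\ldots,P_{m-1}$ together form a directed path $P$, and $Q=s_{m-1}\cdots s_1$ is a second directed path. Draw the hubs from left to right on a horizontal line, with $P$ on a parallel line above it and $Q$ on a parallel line below it. Place $P_i$ and $s_i$ in the vertical strip between $v_i$ and $v_{i+1}$. With all arcs drawn as straight segments, this is a plane drawing. Every vertex has degree at most four.

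Deleting the hubs leaves only $P$ and $Q$, so every cycle contains a hub. From one hub to the next, a cycle travels either along $P$, which strictly increases the index of the hub, or along $Q$, which strictly decreases it. Both kinds of passage must occur. Thus every cycle contains at least two hubs, an entire path $P_i$, and a vertex of $Q$. In particular, the digirth is $g$. Assigning $\frac12$ to the hubs and $0$ to all other vertices gives a fractional feedback vertex set, so $\tau^*(D)\leq\frac m2$. Also, any $m-1$ hubs form a feedback vertex set.

Conversely, let $Z$ be a feedback vertex set. If $Z$ contains every hub, then $|Z|\geq m$. Otherwise, let $v_{i_1},\ldots,v_{i_r}$ be the hubs outside $Z$, where $i_1<\cdots<i_r$. For $a=i_k$ and $b=i_{k+1}$, the cycle
$$v_a\,P_a\,P_{a+1}\cdots P_{b-1}\,v_b\,s_{b-1}\cdots s_a\,v_a$$
contains no hub of $Z$, so $Z$ contains one of its other vertices. For different $k$, these $r-1$ cycles are disjoint outside the hubs. Hence $|Z|\geq(m-r)+(r-1)=m-1$.

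(2) Let $\bx$ be any fractional feedback vertex set. Let $\bw$ be integral, and take the level decomposition of Lemma~\ref{lem:integral}. The cycles of a level are arc-disjoint, so a vertex of degree at most five lies on at most two of them. Therefore
$$\tau_w(D)\leq\sum_j\sum_{C\in\C_j}x(V(C))\leq2\sum_jx(W_j)\leq2\,\bw\cdot\bx.$$
This extends to all real $\bw\geq0$, and minimizing over $\bx$ proves~(2).

The digraphs in~(1) satisfy $\tau(D)/\tau^*(D)\geq2-\frac2m$, which exceeds $\frac32$ for $m\geq5$ and tends to $2$. This gives the last assertion.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:gap} decides Conjecture~\ref{conj:GW}, but it does not determine the best constant for planar digraphs of unbounded degree. Together with~\cite{BY}, it places that constant between $2$ and $\frac{12}5$. We expect the answer to be $2$. By our results, an example with a larger ratio must have a vertex of degree at least six, and each of its optimal fractional solutions must have an entry strictly between $\frac14$ and $\frac12$.

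One inequality would settle this question and the digirth question together. Let $\bx$ be a fractional feedback vertex set of a planar digraph with all entries at most $\theta\leq\frac12$. Is it always true that
$$\tau_w(D)\leq(1+2\theta)\,\bw\cdot\bx\,?$$
The factor $1+2\theta$ is approached by our examples at $\theta=\frac12$ and by those of~\cite{DPV} at $\theta=\frac1g$. Theorem~\ref{thm:theta} proves it up to an error of order $\theta^2$. Lemma~\ref{lem:integral} pays separately for all cycles of a level, even when one vertex meets several of them. A proof of the sharper inequality would have to recover part of this saving.

\section*{Declaration of AI usage}

This manuscript was produced by an AI system. None of its proofs relies on computation.

\end{document}
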